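\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[The limit of $V$-variable fractals]{A Short Proof that $V$-Variable
Fractals Converge to Standard Random Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barnsley, Hutchinson and Stenflo that
the $V$-variable fractals sampled by their random iteration algorithm converge
to standard random fractals as $V\to\infty$. The estimate comes from a single
step of the algorithm, which relates a sample of $r$ code trees to a sample of
$Mr$ code trees. The resulting inequality telescopes. No function trees,
dependence trees, random addresses or couplings are needed. The argument also
improves the known rates $V^{-1/4}$ and $V^{-1/3}$ to $V^{-1/2}$, and this
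exponent is best possible.
\end{abstract}

\maketitle

\section{Introduction and Notation}

\subsection{$V$-variable Fractals and Their Limit.}

The attractor of an iterated function system (IFS), constructed by Hutchinson
\cite{Hu}, can be computed by random iteration; see Barnsley and Demko
\cite{BD} and Elton \cite{El}. The standard random fractals of Falconer
\cite{Fa}, Graf \cite{Gr} and Mauldin and Williams \cite{MW} are more expensive
to compute, since they require an independent choice of IFS at each node of an
$M$-fold tree.

Barnsley, Hutchinson and Stenflo \cite{BHS05} introduced a random iteration
algorithm on $V$-tuples of sets or measures. It samples what they call
$V$-variable fractals, and for large $V$ these approximate standard random
fractals. Their central result \cite[Theorem 12]{BHS05} is stated for the trees
that code the fractals:
\begin{equation}\label{old}
d(\Omega_{V,1},\Omega)<\frac1V,\qquad
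d(\rho_V,\rho)\le 1.4\Bigl(\frac MV\Bigr)^{1/4}.
\end{equation}
Here $\Omega$ is the set of all code trees, $\rho$ is the law of a tree with
independent labels, $\Omega_{V,1}$ is the set of $V$-variable trees, and
$\rho_V$ is the law sampled by the algorithm.

The work lies in the second inequality. The argument in
\cite[\S\S4.2--4.4]{BHS05} develops a calculus of function trees for
compositions of the random maps. It then describes $\rho_V$ by a dependence
tree, which gives each node a type in $\{1,\dots,V\}$, and compares cylinder
probabilities on the event that no type is repeated within any of the first $k$
levels. The simplest proof we have found in the literature is the same authors'
later one \cite[Theorem 7.1]{BHS08}. It builds a coupling of $\rho_V$ and $\rho$
from a random address, that is, an infinite sequence of random maps, and gives
the bound $1.4V^{-1/3}$. De Wit \cite{dW} also uses addresses and types in his
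recent proof that the Hausdorff dimensions converge.

All these arguments need an explicit description of a tree with law $\rho_V$.
Ours uses only the invariance equation that defines this law. From it we read
off the inequality
\begin{equation}\label{rec}
D_r\le\frac1V\binom r2+\frac1M D_{Mr},
\end{equation}
where $D_r$ measures how far $r$ trees drawn from the stationary $V$-tuple are
from $r$ independent trees of law $\rho$. Summing a geometric series then gives
\eqref{old}, and indeed $d(\rho_V,\rho)\le2/\sqrt V$.

The ingredients have precedents. The birthday bound $\binom r2/V$ underlies the
earlier proofs, and is the classical way to compare sampling with and without
replacement \cite{DF}. The law of a random fractal is treated as a fixed point
in \cite{Gr,HR}. Recursive inequalities between marginals of different sizes
are familiar in propagation of chaos; see for example \cite{LL}. The algorithm
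itself is a form of the population dynamics algorithm, whose convergence for
real valued recursions is proved by coupling in \cite{OC}. Our contribution is
the proof by way of \eqref{rec}, together with the correct exponent.

\subsection{An Example.}

Let $M=2$ and imagine $V$ screens, each showing a picture. In one step every
screen independently chooses an IFS and two of the old screens, and combines
shrunken copies of their pictures. Suppose the system is stationary, and look
at $r$ screens chosen at random. Unless we have chosen some screen twice, we see
the result of applying $r$ independent IFSs to $2r$ old screens chosen at
random. In exactly the same way, $r$ independent standard random fractals are
made from $2r$ independent ones. So the error for $r$ screens is at most the
chance of a repetition plus a contracted copy of the error for $2r$ screens.
With diameter $1$ and contraction factor $\frac12$ this reads
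\[
D_1\le\tfrac12D_2,\qquad D_2\le\tfrac1V+\tfrac12D_4,\qquad
D_4\le\tfrac6V+\tfrac12D_8,\qquad\dots
\]
We stop when $r$ is about $\sqrt V$ and use $D_r\le1$.

\subsection{The plan of this paper.}

Sections \ref{secIFS} and \ref{sectrees} contain the standard facts we need
about IFSs and code trees. The main theorem is Theorem \ref{main} in Section
\ref{secmain}. In Section \ref{secsuper} we deduce the results of \cite{BHS05}
on the existence, sampling, structure and limit of superfractals, treating sets
and measures together. Section \ref{secgen} contains two supplements, on which
nothing else depends.

\subsection{Notation.}

Fix integers $N,V\ge1$ and $M\ge2$. (The tree metric of \cite{BHS05} requires
$M\ge2$.) Write $[n]=\{1,\dots,n\}$, and fix a probability vector
$P=(P_1,\dots,P_N)$.

Every metric is denoted by $d$, and finite products carry the maximum metric.
For a compact metric space $Z$, let $\mathbb H(Z)$ be the space of nonempty
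compact subsets with the Hausdorff metric. Let $\mathbb P(Z)$ be the space of
Borel probability measures with the Monge Kantorovitch metric
\[
d(\nu,\nu')=\sup\Bigl\{\int\phi\,d\nu-\int\phi\,d\nu' :
\phi:Z\to\mathbb R\text{ is $1$-Lipschitz}\Bigr\}.
\]
Both spaces are compact, with diameter at most $\diam Z$, and convergence in
$\mathbb P(Z)$ is weak convergence \cite[Chapter 11]{Du}. The push-forward of
$\nu$ by a map $h$ is written $h(\nu)$.

\section{Iterated Function Systems}\label{secIFS}

Let $h_\theta:Z\to Z'$ be finitely many $l$-Lipschitz maps, with probabilities
$p_\theta$, and put $H\nu=\sum_\theta p_\theta h_\theta(\nu)$. If $\phi$ is
$1$-Lipschitz then $\sum_\theta p_\theta\,\phi\circ h_\theta$ is $l$-Lipschitz.
Hence
\begin{equation}\label{lip}
d(H\nu,H\nu')\le l\,d(\nu,\nu').
\end{equation}

When $Z'=Z$ and $l<1$ we call $\{Z;h_\theta,p_\theta\}$ an \emph{IFS}. Its
\emph{random iteration algorithm} starts at any $z_0\in Z$ and sets
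$z_t=h_{\theta_t}(z_{t-1})$, where the $\theta_t$ are independent with law
$(p_\theta)$. The following theorem is classical \cite{Hu,El}; we include a
proof for completeness.

\begin{theorem}\label{ifs}
An IFS has a unique set attractor $A=\bigcup_\theta h_\theta(A)$ in
$\mathbb H(Z)$ and a unique measure attractor $\mu=H\mu$ in $\mathbb P(Z)$. The
distance from $z_t$ to $A$, and that from the law of $z_t$ to $\mu$, are at most
$l^t\diam Z$. Almost surely $\frac1t\sum_{s=1}^t\delta_{z_s}\to\mu$ weakly.
\end{theorem}

\begin{proof}
Both $K\mapsto\bigcup_\theta h_\theta(K)$ and $H$ are $l$-contractions, so
Banach's fixed point theorem gives everything except the last assertion. Let
$\phi$ be $1$-Lipschitz with $\int\phi\,d\mu=0$, and let
$S_t=\frac1t\sum_{s=1}^t\phi(z_s)$. Restarting the algorithm at time $s\le t$
gives $|\mathbb E(\phi(z_t)\mid z_s)|\le l^{t-s}\diam Z$. Thus
$\mathbb E\,\phi(z_s)\phi(z_t)=O(l^{t-s})$ and $\mathbb ES_t^2=O(1/t)$. It
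follows that $\sum_j\mathbb ES_{j^2}^2<\infty$, so $S_{j^2}\to0$ almost surely.
As $\phi$ is bounded, $S_t-S_{j^2}=O(1/j)$ for $j^2\le t<(j+1)^2$, and so
$S_t\to0$ almost surely. Apply this to a countable uniformly dense family of
such $\phi$.
\end{proof}

\section{Random Code Trees}\label{sectrees}

Let $T$ be the set of finite words over $[M]$. Its elements are \emph{nodes},
the \emph{level} of a node is its length, and the empty word is the \emph{root}.
A \emph{code tree} is a labelling $\tau:T\to[N]$. Its \emph{subtree} at the node
$i$ is the code tree $j\mapsto\tau(ij)$. Two code trees that first differ at
level $k$ are at distance $M^{-k}$. This makes the set $\Omega$ of code trees a
compact metric space of diameter at most $1$. Let $\rho\in\mathbb P(\Omega)$ be
the law under which all labels are independent with law $P$.

For $n\in[N]$ let $\xi_n(\tau_1,\dots,\tau_M)$ be the tree with root label $n$
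and with subtrees $\tau_1,\dots,\tau_M$ at level one. The map
$\xi_n:\Omega^M\to\Omega$ is $\frac1M$-Lipschitz.

From a list of $Mr$ trees we make a list of $r$ trees by \emph{grafting}: cut
the list into $r$ consecutive blocks of length $M$, and apply $\xi_{n_j}$ to the
$j$th block. Here $n_1,\dots,n_r$ have law $P$ and are independent of each other
and of the list. If the input has law $\nu$, write $G\nu$ for the law of the
output. Then
\begin{equation}\label{graft}
d(G\nu,G\nu')\le\frac1M\,d(\nu,\nu'),\qquad
G\rho^{\otimes Mr}=\rho^{\otimes r}.
\end{equation}
The inequality is a case of \eqref{lip}. The equality holds because all the
labels of the output are independent with law $P$.

\section{$V$-variable Code Trees and the Main Theorem}\label{secmain}

\subsection{The IFS on $\Omega^V$.}

We recall the construction in \cite{BHS05}. An element of $\Omega^V$ is called a
\emph{grove}. An index $a\in\mathcal A=([N]\times[V]^M)^V$ consists of $V$ rows
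$(n_v;w_{v,1},\dots,w_{v,M})$, and defines a map $\eta^a:\Omega^V\to\Omega^V$ by
\begin{equation}\label{eta}
\eta^a(\omega)_v=\xi_{n_v}(\omega_{w_{v,1}},\dots,\omega_{w_{v,M}}),
\qquad v\in[V].
\end{equation}
Give $a$ the probability $\mathcal P^a=P_{n_1}\cdots P_{n_V}/V^{MV}$. In other
words, all entries of $a$ are independent, each $n_v$ has law $P$, and each
$w_{v,m}$ is uniform on $[V]$.

The maps $\eta^a$ are $\frac1M$-Lipschitz, so they form an IFS. Let $\Omega_V$
and $\mu_V$ be its set and measure attractors, and let $\Omega_{V,1}$ and
$\rho_V$ be their projections to the first component.

A tree or grove is \emph{$V$-variable} if at each level it has at most $V$
distinct subtrees in all. The next theorem and its proof are from
\cite[Theorem 11]{BHS05}. It is not used in the estimate of $d(\rho_V,\rho)$.

\begin{theorem}\label{groves}
$\Omega_V$ is the set of $V$-variable groves. Its projection to any component is
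the set of $V$-variable trees.
\end{theorem}

\begin{proof}
The set $S$ of $V$-variable groves contains the grove with all labels $1$. It is
closed, since finitely many labels suffice to tell $V+1$ distinct subtrees
apart. Each subtree of $\eta^a(\omega)$ at level $k+1$ is a subtree of $\omega$
at level $k$, so $\eta^a(S)\subset S$. Conversely, given $\omega\in S$, list its
distinct subtrees at level one as a grove $\omega'$, with repetitions if
necessary. Then $\omega'\in S$ and $\omega=\eta^a(\omega')$ for some $a$. Hence
$S=\bigcup_a\eta^a(S)$, and $S=\Omega_V$ by uniqueness. Finally, the components
of a grove in $S$ are $V$-variable, and $(\tau,\dots,\tau)\in S$ for every
$V$-variable tree $\tau$.
\end{proof}

\subsection{The Limit $V\to\infty$.}

\begin{theorem}\label{main}
Under $\mu_V$ every component has law $\rho_V$. Moreover,
\[
d(\Omega_{V,1},\Omega)<\frac1V
\qquad\text{and}\qquad
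d(\rho_V,\rho)\le\min\Bigl\{\frac1M,\frac2{\sqrt V}\Bigr\}.
\]
In particular $d(\rho_V,\rho)\le1.4\,V^{-1/3}\le1.4\,(M/V)^{1/4}$.
\end{theorem}

\begin{proof}
For the sets we truncate, as in \cite{BHS05}. Choose $k$ with
$M^k\le V<M^{k+1}$. Changing all labels beyond level $k$ to $1$ makes any tree
$V$-variable, and moves it by at most $M^{-k-1}<1/V$.

For the measures, let $\omega$ have law $\mu_V$, and let $u_1,u_2,\dots$ be
uniform on $[V]$, independent of each other and of $\omega$. For every $r\ge1$
put
\[
\sigma_r=\text{law of }(\omega_{u_1},\dots,\omega_{u_r}),\qquad
D_r=d(\sigma_r,\rho^{\otimes r})\le1.
\]
The key observation is that
\begin{equation}\label{key}
(\omega_{v_1},\dots,\omega_{v_r})\text{ has law }G\sigma_{Mr}
\quad\text{for any distinct }v_1,\dots,v_r\in[V].
\end{equation}
Indeed, by invariance $\omega$ has the same law as $\eta^a(\omega)$, where $a$
is random and independent of $\omega$. The rows $v_1,\dots,v_r$ of $a$ contain
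$Mr$ uniform indices and $r$ labels, all independent. In \eqref{eta} the indices
select from $\omega$ a list with law $\sigma_{Mr}$, and the labels graft it.
This proves \eqref{key}. The case $r=1$ shows that all components of $\omega$
have the same law, so $\sigma_1=\rho_V$ and $D_1=d(\rho_V,\rho)$.

The probability $\varepsilon$ that two of $u_1,\dots,u_r$ coincide is at most
$\binom r2/V$. Conditioning on $u_1,\dots,u_r$ and using \eqref{key}, we get
$\sigma_r=(1-\varepsilon)G\sigma_{Mr}+\varepsilon\nu$ for some probability
measure $\nu$. Thus
$d(\sigma_r,G\sigma_{Mr})=\varepsilon\,d(\nu,G\sigma_{Mr})\le\varepsilon$. By
\eqref{graft},
\[
D_r\le d(\sigma_r,G\sigma_{Mr})+d(G\sigma_{Mr},G\rho^{\otimes Mr})
\le\frac1V\binom r2+\frac1MD_{Mr}.
\]
This is \eqref{rec}. Dividing by $r$ gives
\[
\frac{D_r}{r}-\frac{D_{Mr}}{Mr}\le\frac{r-1}{2V},
\]
and summing over $r=1,M,\dots,M^k$ gives
\[
D_1\le\frac{M+\dots+M^k}{2V}+\frac1{M^{k+1}}\le\frac{M^k}V+\frac1{M^{k+1}}.
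\]
For $k=0$ the first inequality says $D_1\le1/M$. For $M^k\le\sqrt V<M^{k+1}$ we
obtain $D_1\le2/\sqrt V$. Together these give
$D_1^3\le\frac12\cdot\frac4V<1.4^3/V$, which is the last assertion.
\end{proof}

By Theorem \ref{ifs}, each component of the random iteration algorithm on
$\Omega^V$ therefore samples $\rho_V$. Its law converges to $\rho_V$ from any
initial grove, and so almost surely does its empirical distribution.

\begin{remark}
In \cite{BHS05} the error is bounded on each cylinder of level $k$ and then
summed. The arXiv version evaluates this sum as though it had $M^k$ terms,
whereas there are $N^{1+M+\dots+M^k}$ such cylinders. The coupling in
\cite{BHS08} avoids this step, and so does the proof above.
\end{remark}

\section{Superfractals}\label{secsuper}

\subsection{Sets and Measures.}

Let $X$ be a compact metric space. For each $n\in[N]$ let
$\{X;f^n_1,\dots,f^n_M;p^n_1,\dots,p^n_M\}$ be an IFS with contraction factor
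$l<1$. Let $Y$ be either $\mathbb H(X)$ or $\mathbb P(X)$, and define
$g_n:Y^M\to Y$ by
\[
g_n(y_1,\dots,y_M)=\bigcup_m f^n_m(y_m)
\qquad\text{or}\qquad
g_n(y_1,\dots,y_M)=\sum_m p^n_mf^n_m(y_m),
\]
respectively. Each $f^n_m$ is $l$-Lipschitz on $Y$. The distance between two
unions, or two convex combinations with the same weights, is at most the largest
distance between corresponding terms. So $g_n$ is $l$-Lipschitz, and so are the
maps
\[
f^a:Y^V\to Y^V,\qquad f^a(y)_v=g_{n_v}(y_{w_{v,1}},\dots,y_{w_{v,M}}).
\]

There is a unique continuous map $\mathcal F:\Omega\to Y$ such that
\begin{equation}\label{code}
\mathcal F(\xi_n(\tau_1,\dots,\tau_M))
=g_n(\mathcal F(\tau_1),\dots,\mathcal F(\tau_M)).
\end{equation}
Indeed, every tree is uniquely of the form $\xi_n(\tau_1,\dots,\tau_M)$, with
$n$ and the $\tau_m$ depending continuously on the tree. So \eqref{code} is the
fixed point equation of an $l$-contraction of $C(\Omega,Y)$ in the uniform
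metric. Iterating this contraction from a constant map is the usual backward
construction of the fractal with a given code tree. Thus
$\mathfrak H=\mathcal F(\Omega)$ is the family of standard random fractal sets
or measures, and $\mathfrak P=\mathcal F(\rho)$ is their distribution. We let
$\mathcal F$ act on groves componentwise.

\subsection{Sampling and Convergence.}

The following theorem collects the conclusions of
\cite[Theorems 15--24]{BHS05}. As there, we transfer the results on trees by
means of $\mathcal F$.

\begin{theorem}\label{super}
For both sets and measures the following hold.
\begin{enumerate}
\item We have $\mathcal F\circ\eta^a=f^a\circ\mathcal F$. The IFS
$\{Y^V;f^a,\mathcal P^a\}$ has attractors $\mathcal F(\Omega_V)$ and
$\mathcal F(\mu_V)$. Their projections to any component are the superfractal
$\mathfrak H_{V,1}=\mathcal F(\Omega_{V,1})$ and the measure
$\mathfrak P_{V,1}=\mathcal F(\rho_V)$.
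\item From any initial $V$-tuple, each component of the random iteration
algorithm approaches $\mathfrak H_{V,1}$. Its law converges weakly to
$\mathfrak P_{V,1}$, and so almost surely does its empirical distribution.
\item For every $\epsilon>0$, each element of $\mathfrak H_{V,1}$ is a finite
union, or convex combination, of continuous images of at most $V$ elements of
$Y$. Each image, or its support, has diameter at most $\epsilon$.
\item As $V\to\infty$, $\mathfrak H_{V,1}\to\mathfrak H$ in $\mathbb H(Y)$ and
$\mathfrak P_{V,1}\to\mathfrak P$ in $\mathbb P(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The identity is \eqref{code} in each component. It shows that
$\mathcal F(\Omega_V)$ and $\mathcal F(\mu_V)$ are invariant, so they are the
attractors. Theorems \ref{groves} and \ref{main} identify their projections.

(2) Apply Theorem \ref{ifs} and project to the component.

(3) Let $\tau$ be $V$-variable, and choose $k$ with $l^k\diam X\le\epsilon$.
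Applying \eqref{code} $k$ times splits $\mathcal F(\tau)$ into $M^k$ pieces.
Each is the image of some $\mathcal F(\tau')$ under a composition of $k$ of the
maps $f^n_m$, where $\tau'$ is one of the at most $V$ subtrees of $\tau$ at
level $k$.

(4) The continuous map $\mathcal F$ induces continuous maps
$\mathbb H(\Omega)\to\mathbb H(Y)$ and $\mathbb P(\Omega)\to\mathbb P(Y)$. Apply
Theorem \ref{main}.
\end{proof}

\section{Generalization and Sharpness}\label{secgen}

\subsection{Rates for Sets and Measures.}

The proof of \eqref{rec} used only \eqref{graft}, the invariance of $\mu_V$ and
a bound on the diameter. It can therefore be run directly in $Y$, with $g_n$ in
place of $\xi_n$. Grafting is then $l$-Lipschitz, and by \eqref{code} it takes
$\mathfrak P^{\otimes Mr}$ to $\mathfrak P^{\otimes r}$. The result is
$D_r\le\frac1V\binom r2\diam X+lD_{Mr}$, and hence
\[
d(\mathfrak P_{V,1},\mathfrak P)\le
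\Bigl(l^{k+1}+\frac1{2V}\sum_{j=1}^k(lM^2)^j\Bigr)\diam X
\qquad\text{for all }k\ge0.
\]
If $l=M^{-\alpha}$ and we take $M^k\le\sqrt V<M^{k+1}$, this is
$O(V^{-\alpha/2})$ for $\alpha<2$, $O(V^{-1}\log V)$ for $\alpha=2$, and
$O(V^{-1})$ for $\alpha>2$. We do not treat the infinite families and average
contractive conditions considered in \cite{BHS08}.

\subsection{The Exponent $1/2$.}

Unless the labels are deterministic, the bound $2/\sqrt V$ loses at most a
logarithmic factor.

\begin{theorem}
Suppose $q=\sum_nP_n^2<1$. There is $c=c(M,q)>0$ such that
$d(\rho_V,\rho)\ge c/(\sqrt V\log V)$ for all $V\ge2$.
\end{theorem}

\begin{proof}
Let $b(r,k)$ be the probability that a list with law $\sigma_r$ has $rM^k$
distinct subtrees at level $k$. This event forces $u_1,\dots,u_r$ to be
distinct. Hence $b(r,0)\le\exp(-\binom r2/V)$, and by \eqref{key} also
$b(r,k)\le b(Mr,k-1)$ for $k\ge1$. Choose $k$ with
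$2\sqrt V\le M^k<2M\sqrt V$. Then $\binom{M^k}2\ge V$, so
$b(1,k)\le b(M^k,0)\le1/e$.

Let $j\ge0$ be least such that $M^{2k}q^{M^j}\le\frac14$, so that
$M^j=O(\log V)$. Let $E$ be the set of trees in which the subtrees at two
different nodes of level $k$ agree on their levels $0,\dots,j$. Then
$\rho_V(E)\ge1-1/e>\frac12$, while a union bound gives
$\rho(E)\le M^{2k}q^{M^j}\le\frac14$. Membership of $E$ depends only on levels
$0,\dots,k+j$, so $M^{-k-j}\mathbf 1_E$ is $1$-Lipschitz. Therefore
$d(\rho_V,\rho)\ge\frac14M^{-k-j}\ge c/(\sqrt V\log V)$.
\end{proof}

\end{document}
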